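# Removing the horizon: a short proof of the spacetime Alexandrov theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Wang and Zhang proved an Alexandrov theorem for codimension-two submanifolds of constant normalized null expansion in static spherically symmetric spacetimes. Their proof rests on Brendle's Heintze–Karcher inequality, whose hard part is the analysis at the horizon. We show that the horizon can be replaced by a cusp without violating the null convergence condition. The classical volume count of Montiel and Ros, applied to light rays, then proves the theorem. Only textbook facts are quoted.

## 1. Introduction

### Setting

Let $n\ge 3$ and $k=n-1$. Let $(N,g_N)$ be a closed connected oriented $k$-manifold. Consider $V=\mathbb R\times M$ with the metric

$$\bar g=-F\,dt^2+F^{-1}dr^2+r^2g_N,$$

where $F=F(r)$ is smooth and positive on $(r_0,r_1)$ and $r_1\le\infty$. As in [WWZ, Assumption 3.6], we assume the *null convergence condition*, $\overline{\mathrm{Ric}}(X,X)\ge0$ for all null $X$, and one of the following.

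* **Regular centre.** Here $r_0=0$, $N$ is the unit sphere, $M$ is the ball $\{r<r_1\}\subset\mathbb R^n$, and $\bar g$ is smooth at $r=0$.
* **Horizon.** Here $r_0>0$, $F\to0$ as $r\to r_0$, and $M=(r_0,r_1)\times N$.

The Schwarzschild spacetime of mass $m\ge0$ has $N=S^{k}$ and $F=1-2mr^{2-n}$.

Let $\Sigma^k\subset V$ be closed, connected and spacelike, with a future null normal field $L$ (written $\underline L$ in [WWZ]). With $D$ the Levi-Civita connection of $V$, put

$$\chi(X)=(D_XL)^\top,\qquad \theta=-\operatorname{tr}\chi=\langle\vec H,L\rangle,\qquad E=-\langle\partial_t,L\rangle>0.$$

The *rays* of $\Sigma$ are the null geodesics $\gamma_p(s)=\Phi(s,p)=\exp_p(sL)$.

A closed connected embedded hypersurface $S\subset M$ divides $M$ into two components. Its *inside* $\Omega$ is the one that does not contain the end $r\to r_1$. We call $(\Sigma,L)$ *future incoming null embedded* if there is a smooth function $b\ge0$ on $\Sigma$ such that:

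* $\Phi$ is an immersion on the *collar* $\{0\le s\le b(p)\}$;
* $p\mapsto\gamma_p(b(p))$ embeds $\Sigma$ as a hypersurface $S$ of a slice $\{t=T\}\cong M$;
* the rays point to the inside of $S$.

This is [WWZ, Definition 3.10], spelled out as it is used in the proof of their Theorem 3.12.

**Theorem** ([WWZ, Theorem 3.14 and Theorem B]). *Let $(\Sigma,L)$ be future incoming null embedded. Suppose that $(DL)^\perp=0$ and that $\theta$ is constant.*

1. *The null hypersurface generated by $\Sigma$ is shear-free: its null second fundamental form is pure trace on $\Sigma$ and throughout the collar.*
2. *If $V$ is Schwarzschild, then $\Sigma$ lies in a null hypersurface of symmetry. This is a level set of $t\pm\int dr/F$ if $m>0$, and a light cone if $m=0$.*

### Previous proofs

The proof in [WWZ] combines a Minkowski formula, a monotonicity formula along the collar, and Brendle's inequality [B, Theorems 3.5 and 3.11] for $S$. When $S$ encloses the horizon and has mean curvature $H>0$, that inequality reads

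$$k\int_S\frac{f}{H}\ \ge\ n\int_\Omega f+r_0^n|N|,\qquad f=\sqrt F. \tag{1}$$

The difficulty is the last term. Three methods for obtaining it are known.

* Brendle follows the level sets of an optical distance function to the horizon. They are not smooth, and he controls them by transversality estimates and Greene–Wu smoothing [B, Lemma 3.6 to Corollary 3.10]. X. Wang and Y.-K. Wang [WW] extend this method to static manifolds.
* Li and Xia [LX] solve an elliptic boundary value problem and use a generalized Reilly formula; see also [FP]. This requires $\nabla^2f/f$ to be regular up to the horizon, a restriction discussed in [BFP].
* Maggi and Santilli [MS] use geometric measure theory, and also treat singular hypersurfaces.

In Minkowski spacetime, Hijazi, Montiel and Raulot [HMR] gave a spinorial proof that relaxes the null embeddedness hypothesis. Kwong and X. Wang [KW] generalized the theorem to integral conditions.

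### What is new

The theorem is due to Wang, Wang and Zhang; the contribution here is its proof. The main new step is Lemma 3, which removes the horizon. The term $r_0^n|N|$ becomes $n$ times the volume of the attached cusp, so it needs no separate estimate.

Sections 2–4 give a complete proof whenever $\mathrm{Ric}_N\ge0$, and hence in every spherically symmetric spacetime. They use no smoothing of distance functions, cut locus, elliptic equation or integral monotonicity formula. Inequality (1) is a by-product.

Although [WWZ] state their theorem for spherically symmetric spacetimes, their standing assumption allows an arbitrary $N$. Section 5 covers that generality by a second short argument, which also appears to be new.

The volume count is that of Heintze–Karcher [HK] and Montiel–Ros [MR]. The use of the optical metric is due to Brendle. Lemma 1 is the Hodge dual of the Minkowski formula [WWZ, Theorem A].

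## 2. Rays and two integral identities

### Standard facts

We use the connection and curvature formulas for warped products [O, 7.35, 7.42, 7.43], and the following facts about null geodesics [W, §9.2 and Appendices C, D].

Since $\partial_t$ is Killing, $-\langle\partial_t,\dot\gamma_p\rangle=E(p)$ along the whole ray.

For an orthonormal basis $e_i$ of $T_p\Sigma$, the Jacobi fields $J_i=d\Phi(e_i)$ are orthogonal to $\dot\gamma_p$. Put

$$A=\sqrt{\det\langle J_i,J_j\rangle},\qquad \rho=A^{1/k}.$$

Let $\tau(p)>b(p)$ be the first zero of $A$, or the end of the ray's parameter interval if there is no zero. The set $\{0\le s<\tau\}$ is open in $[0,\infty)\times\Sigma$. On it, $\chi$ extends to the symmetric operator $J_i\mapsto J_i'$ on $\dot\gamma^\perp/\dot\gamma$, and

$$A'/A=\operatorname{tr}\chi,\qquad \chi'+\chi^2+\bar R(\cdot,\dot\gamma)\dot\gamma=0. \tag{2}$$

Taking the trace gives Raychaudhuri's equation, in which $\chi^\circ$ is the trace-free part of $\chi$:

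$$k\rho''=-\big(|\chi^\circ|^2+\overline{\mathrm{Ric}}(\dot\gamma,\dot\gamma)\big)\rho\le0. \tag{3}$$

Finally, unparametrized null geodesics are conformally invariant. So they are the curves $t\mapsto(t,\alpha(t))$, where $\alpha$ is a unit speed geodesic of the *optical metric*

$$\hat g=F^{-2}dr^2+F^{-1}r^2g_N.$$

Let $\pi:V\to M$ be the projection. The rays meet $S$ orthogonally. Hence, for $s\ge b$, the map $\pi\circ\Phi$ is the inward normal exponential map of $S$ in $(M,\hat g)$, up to reparametrizing each ray.

### Two forms

Let $\omega$ be the volume form of $N$, and set

$$\eta=r^n\omega,\qquad \beta=r^k\,dr\wedge\omega,\qquad \operatorname{vol}(B)=\int_B\beta\quad(B\subset M).$$

These forms do not depend on $F$, and they are smooth at a regular centre. We have $d\eta=n\beta$, and $dt\wedge\beta$ is the volume form of $V$.

The Gram determinant of $\partial_t,\dot\gamma,J_1,\dots,J_k$ is $-E^2A^2$, because $\dot\gamma$ is orthogonal to all these vectors except $\partial_t$. Thus $|\beta(\dot\gamma,J_1,\dots,J_k)|=EA$. Orient $\Sigma$, with area form $d\mu$, so that

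$$\Phi^*\beta=-EA\,ds\wedge d\mu\qquad(0\le s<\tau). \tag{4}$$

**Lemma 1 (Minkowski formula).** *If $(DL)^\perp=0$, then $\displaystyle\int_\Sigma\theta\,\eta=k\int_\Sigma E\,d\mu$.*

*Proof.* We first check that $D_X\eta=\iota_X\beta$. Write $\eta=r\sigma$ and $\beta=dr\wedge\sigma$, where $\sigma=r^k\omega$ is the unit volume form of the fibres.

* If $X$ is tangent to the $(t,r)$-plane, then $D_X\sigma=0$. So $D_X\eta=X(r)\sigma=\iota_X\beta$.
* If $X$ is tangent to $N$, then $D_XZ=r^{-1}Z(r)X$ for $Z=\partial_t,\partial_r$. So $D_X\sigma=-r^{-1}dr\wedge\iota_X\sigma$, and again $D_X\eta=\iota_X\beta$.

Now differentiate the form $\iota_L\eta$ on $\Sigma$. In an oriented orthonormal frame, with substitutions in the $i$-th slot,

$$d(\iota_L\eta)(e_1,\dots,e_k)=\sum_i(D_{e_i}\eta)(e_1,\dots,L,\dots,e_k)+\sum_i\eta(e_1,\dots,D_{e_i}L,\dots,e_k).$$

Each term of the first sum is $-\beta(L,e_1,\dots,e_k)=E$. The tangential part of $DL$ contributes $-\theta\,\eta(e_1,\dots,e_k)$ to the second. Integrating gives

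$$k\int_\Sigma E\,d\mu-\int_\Sigma\theta\,\eta+\int_\Sigma\sum_i\eta\big(e_1,\dots,(D_{e_i}L)^\perp,\dots,e_k\big)\,d\mu=0.$$

The last term vanishes by hypothesis. ∎

**Lemma 2.** *Let $h=r_0^n|N|$ if $S$ encloses a horizon, and $h=0$ otherwise. Then*

$$\int_\Sigma\eta=n\int_\Sigma\int_0^{b}EA\,ds\,d\mu+n\operatorname{vol}(\Omega)+h.$$

*Proof.* By (4) and Stokes' theorem on the collar, the first term on the right is $\int_\Sigma\eta-\int_S\eta$. The vector $-\dot\gamma$ projects outward along $S$, so by (4) the orientation that $S$ inherits from $\Sigma$ is its orientation as a boundary of $\Omega$. Stokes' theorem on $\Omega$ gives $\int_S\eta=n\operatorname{vol}(\Omega)+h$. ∎

## 3. Removing the horizon

Write $F=r^2w$, and let $X^N$ denote the component of a vector $X$ tangent to $N$.

The Ricci tensor of $\bar g$ has no mixed terms. On the $(t,r)$-plane it is $-\frac12(F''+kF'/r)\,\bar g$, and on $N$ it is $\mathrm{Ric}_N-(rF'+(k-1)F)g_N$. If $X$ is null, its $(t,r)$-part has squared length $-r^2|X^N|^2_{g_N}$. Substituting $F=r^2w$, we get

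$$\overline{\mathrm{Ric}}(X,X)=\mathcal R_w(X^N,X^N),\qquad \mathcal R_w:=\mathrm{Ric}_N+\tfrac12\big(r^4w''+(n+1)r^3w'\big)g_N. \tag{5}$$

So the null convergence condition says exactly that $\mathcal R_w\ge0$. Equivalent forms of this condition appear in [B, Proposition 2.1] and [BFP, Proposition 2.1]. The advantage of (5) is that it has no undifferentiated $w$, so $w$ can be truncated from below like a subharmonic function.

**Lemma 3.** *Suppose that $V$ has a horizon and $\mathrm{Ric}_N\ge0$. Let $a\in(r_0,r_1)$. There is a smooth positive function $\tilde w$ on $(0,r_1)$ that equals $w$ on $[a,r_1)$, is constant on $(0,r_0]$, and satisfies $\mathcal R_{\tilde w}\ge0$.*

*Proof.* Choose a smooth convex function $\phi:[0,\infty)\to(0,\infty)$ that is constant near $0$ and has $\phi(x)=x$ for $x\ge w(a)/2$. Then $0\le\phi'\le1$. Define $\tilde w$ to be $\phi(0)$ on $(0,r_0]$, $\phi(w)$ on $(r_0,a]$, and $w$ on $[a,r_1)$. It is smooth because $w\to0$ at $r_0$.

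On $(0,r_0]$ we have $\mathcal R_{\tilde w}=\mathrm{Ric}_N\ge0$. On $(r_0,a]$ the chain rule gives

$$\mathcal R_{\tilde w}=\phi'(w)\,\mathcal R_w+\big(1-\phi'(w)\big)\mathrm{Ric}_N+\tfrac12r^4\phi''(w)\,(w')^2g_N\ \ge0.\qquad∎$$

Thus $\tilde F=r^2\tilde w$ defines a spacetime over $(0,r_1)\times N$ that satisfies the null convergence condition. With $\varepsilon=\phi(0)$, its optical metric on the cusp $\{r\le r_0\}$ is

$$\varepsilon^{-2}\,d(1/r)^2+\varepsilon^{-1}g_N.$$

This is a half-infinite cylinder, so the new end is complete. Moreover, Lemma 2 holds in the new spacetime with $h=0$, because the integral of $\eta$ over $\{r\}\times N$ is $r^n|N|$, which tends to $0$ as $r\to0$.

## 4. Proof of the theorem

**Proposition 4.** *Let $(\Sigma,L)$ be future incoming null embedded, with $\theta\equiv k$. Then*

$$\int_\Sigma\eta\le\int_\Sigma E\,d\mu .$$

*If equality holds, then $\chi=-(1-s)^{-1}I$ on a neighbourhood of the collar in $[0,\infty)\times\Sigma$.*

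*Proof when $\mathrm{Ric}_N\ge0$.* If there is a horizon, apply Lemma 3 with $a$ smaller than the minimum of $r$ on the collar. This changes nothing near the collar, so it suffices to prove the proposition in the new spacetime. We may therefore assume that $h=0$ and that $(\overline\Omega,\hat g)$ is either compact or the union of a compact set and a half-infinite cylinder.

By (3), $\rho$ is concave. Since $\rho(0)=1$ and $\rho'(0)=-\theta/k=-1$,

$$A\le(1-s)^k\quad\text{on }[0,\tau),\qquad \tau\le1. \tag{6}$$

By completeness, every $x\in\Omega$ is joined to $S$ by a $\hat g$-shortest path. Such a path is an inward normal geodesic with no focal point before its end. By (4), the first focal point along the projection of a ray is the first zero of $A$. Hence $x=\pi(\gamma_p(s))$ for some $p$ and some $s\in(b(p),\tau(p)]$.

The points with $s=\tau(p)$ are critical values of $\pi\circ\Phi$, so they form a null set. The area formula and (4) therefore give

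$$\operatorname{vol}(\Omega)\le\int_\Sigma\int_b^\tau EA\,ds\,d\mu.$$

Combining this with Lemma 2 and (6),

$$\int_\Sigma\eta\ \le\ n\int_\Sigma E\int_0^\tau A\,ds\,d\mu\ \le\ n\int_\Sigma E\int_0^1(1-s)^k\,ds\,d\mu\ =\ \int_\Sigma E\,d\mu .$$

If equality holds, then $\rho=1-s$ almost everywhere on the open set $\{0\le s<\tau\}$, and hence everywhere on it. Then (3) gives $\chi^\circ=0$, and (2) gives $\operatorname{tr}\chi=-k/(1-s)$. ∎

**Proof of the Theorem.** (1) Lemma 2 gives $\int_\Sigma\eta>0$, so the constant $\theta$ is positive by Lemma 1. Multiply $L$ by a constant so that $\theta=k$. Lemma 1 now says that $\int_\Sigma\eta=\int_\Sigma E\,d\mu$. By Proposition 4, $\chi=-(1-s)^{-1}I$ near the collar.

(2) Suppose $m=0$. Then $D_XL=-X$ for all $X$ tangent to $\Sigma$, so $p+L(p)$ is a constant point of Minkowski spacetime. Thus $\Sigma$ lies on the light cone of that point.

Suppose $m>0$. The formula for $\chi$ gives $\chi'+\chi^2=0$. By (2), $\langle\bar R(e,L)L,e\rangle=0$ for every $e\perp L$ along $\Sigma$.

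Since $k\ge2$, we can take $e$ to be a unit vector tangent to the sphere of symmetry and orthogonal to $L^N$. Planes tangent to that sphere have curvature $(1-F)/r^2$, mixed planes have curvature $-F'/(2r)$, and there are no cross terms. Hence

$$0=\langle\bar R(e,L)L,e\rangle=\big(1-F+\tfrac12rF'\big)|L^N|_{g_N}^2=nm\,r^{2-n}|L^N|_{g_N}^2 .$$

So $L$ is a radial null vector. It is therefore proportional to the gradient of $t\pm\int dr/F$, with the same sign throughout the connected manifold $\Sigma$. Since $L$ is normal to $\Sigma$, this function is constant on $\Sigma$. ∎

**Remarks.**

(a) Any $L$ with $\theta>0$ can be rescaled so that $\theta=k$. Thus Proposition 4 contains the spacetime Heintze–Karcher inequality [WWZ, Theorem 3.12]. Taking $\Sigma=S$ and $L=(k/H)(f^{-1}\partial_t-\nu)$, with $\nu$ the outward unit normal, gives Brendle's inequality (1). The horizon is allowed to be degenerate.

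(b) In [WWZ], part (2) is deduced from the umbilicity of $S$. That property alone is not sufficient: the Schwarzschild slice is conformally flat, so off-centre coordinate spheres in isotropic coordinates are umbilical too. The argument above uses the form of $\chi$ along the rays instead. Compare the classification of totally umbilic null hypersurfaces in [GO].

## 5. Supplement: arbitrary cross-sections

This section is not needed in spherical symmetry. We prove Proposition 4 with no sign condition on $\mathrm{Ric}_N$. The Theorem then follows exactly as above.

If $\overline\Omega$ is compact, the proof in Section 4 applies without changing the metric. So assume that $\Omega$ contains the shell $B_\delta=\{r_0<r<r_0+\delta\}$ for small $\delta$. We obtain the horizon term from the two coefficients in

$$\operatorname{vol}(B_\delta)=|N|\Big(r_0^k\,\delta+\tfrac k2\,r_0^{k-1}\delta^2+O(\delta^3)\Big). \tag{7}$$

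**Stopping the rays.** By (5), $(r^{n+1}w')'$ is bounded below near $r_0$, so $w'$ is bounded above there. Hence $F=O(r-r_0)$, and $(\overline\Omega,\hat g)$ is complete.

Let $c(p)\in(b(p),\tau(p)]$ be the supremum of those $s$ for which $\pi\circ\gamma_p|_{[b,s]}$ is a $\hat g$-shortest path from $S$. We use the standard fact that the normal exponential map is a diffeomorphism from the open set of parameters before the cut points onto a set of full measure. By (4), for every Borel set $B\subset\Omega$,

$$\operatorname{vol}(B)=\int_\Sigma\int_b^c\mathbf 1_B\big(\pi\gamma_p(s)\big)\,EA\,ds\,d\mu. \tag{8}$$

Estimate (6) still holds, and $A$ decreases along each ray. Put $A_*=\lim_{s\to c}A$ and $\ell=E(1-c)$. Let $C$ be the set of $p$ such that $A_*(p)>0$ and $r(\gamma_p(s))\to r_0$ as $s\to c(p)$. Since $A_*\le(1-c)^k$, we have $\ell>0$ on $C$.

**The first coefficient.** The angular momentum $j=r^2|\dot\gamma^N|_{g_N}$ is constant along each ray, and the ray is null, so

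$$\dot r^2=E^2-wj^2.$$

The ratio $j/E$ is bounded on $\Sigma$. Thus $|\dot r|\le E$, and $|\dot r|/E\to1$ uniformly as $r\to r_0$. In particular, for small $\delta$, a ray that enters $B_\delta$ keeps moving inward with $|\dot r|\ge E/2$.

Take $B=B_\delta$ in (8), divide by $\delta$, and use $r$ as the variable in the inner integral. The resulting function on $\Sigma$ is at most $2$ and tends pointwise to $A_*\mathbf 1_C$. Dominated convergence and (7) give

$$\int_CA_*\,d\mu=r_0^k|N|. \tag{9}$$

**The second coefficient.** The function $(1-s)\rho'+\rho$ vanishes at $0$ and has derivative $(1-s)\rho''\le0$. So $\rho/(1-s)$ is nonincreasing. For $p\in C$ and $0<y<\delta$, this gives

$$A(c-y/E)\ \ge\ A_*(1+y/\ell)^k\ \ge\ A_*(1+ky/\ell).$$

Because $|\dot r|\le E$, the parameter $c-y/E$ exceeds $b$, and the corresponding point projects into $B_\delta$. By (8),

$$\operatorname{vol}(B_\delta)\ \ge\ \delta\int_CA_*\,d\mu+\frac k2\,\delta^2\int_C\frac{A_*}{\ell}\,d\mu .$$

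Comparing with (7) and using (9), we find $\int_C(A_*/\ell)\,d\mu\le r_0^{k-1}|N|$.

**Conclusion.** This bound, (9) and the Cauchy–Schwarz inequality give

$$r_0^n|N|\ \le\ \int_CA_*\ell\,d\mu\ \le\ \int_\Sigma E(1-c)^n\,d\mu .$$

By Lemma 2, (8) and (6),

$$\int_\Sigma\eta\ \le\ \int_\Sigma E\Big(n\int_0^cA\,ds+(1-c)^n\Big)d\mu\ \le\ \int_\Sigma E\,d\mu .$$

Equality forces $\rho=1-s$ on the open set $\{0\le s<c\}$, which contains the collar. As before, $\chi=-(1-s)^{-1}I$ there. ∎
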